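\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kb}{\bar k}
\newcommand{\red}{/\!\!/}

\begin{document}

\title{On a question of Colliot-Th\'el\`ene for intersections of two quadrics over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a regular local ring with an infinite residue field of characteristic different from $2$, and let $X\subset\Pro^{n-1}_R$ be a smooth complete intersection of {\bf two quadrics}. We prove that $X$ has an $R$-point as soon as its generic fibre has a rational point. The same holds for linear subspaces of $X$ of any dimension. The ring $R$ may be of mixed characteristic, and it may be ramified. {\it This answers Colliot-Th\'el\`ene's question on rational sections for this class of non-homogeneous schemes.}

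The proof rests on two results valid over local rings which need not be regular: an odd degree theorem for pairs of quadratic forms (Theorem~\ref{ThmA}) and a version of the Amer--Brumer theorem (Theorem~\ref{ThmB}).
\end{abstract}

\section{Introduction}

Recall that a quadratic form on a free module $V$ over a local ring is isotropic if it vanishes on a unimodular vector. {\it In all that follows $R$ is a noetherian local ring, $2\in R^\times$, and the residue field $k$ of $R$ is infinite.} We write $\kb$ for an algebraic closure of $k$. The polar form of $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$.

Let $q_0,q_1$ be quadratic forms on $V=R^n$, $n\geq 3$, with polar forms $b_0,b_1$. The pair is called {\it smooth} if the binary form $\det(t_0b_0+t_1b_1)$ has $n$ distinct roots in $\Pro^1(\kb)$. Equivalently, the scheme $q_0=q_1=0$ in $\Pro^{n-1}_R$ is smooth of relative dimension $n-3$, see \cite{Re}. For $r\geq1$ let $X_r$ be the closed subscheme of the Grassmannian which classifies the rank $r$ direct summands of $V$ on which both forms vanish. Thus $X_1$ is the intersection of the two quadrics.

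Colliot-Th\'el\`ene \cite{CT} conjectured that a non-degenerate quadratic form over a regular local ring $R$ is isotropic if it is isotropic over the fraction field $K$. This is a case of his more general question: for a smooth projective $R$-scheme $Z$, does the implication
$$Z(K)\neq\emptyset\ \Longrightarrow\ Z(R)\neq\emptyset$$
hold? In dimension one it holds by properness. In higher dimension a $K$-point need not extend, and one has to produce another point.

\begin{thm}
\label{Main}
Let $R$ be a {\bf regular} local ring with $2\in R^\times$ and with an infinite residue field. Let $K$ be its fraction field and $(q_0,q_1)$ a smooth pair over $R$. Then for every $r\geq1$
$$X_r(K)\neq\emptyset\ \Longrightarrow\ X_r(R)\neq\emptyset .$$
In particular, if $q_0$ and $q_1$ have a common non-trivial zero over $K$, then they have a common unimodular zero over $R$.
\end{thm}

The next two theorems do not require regularity.

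\begin{thm}[Theorem A]
\label{ThmA}
Let $(q_0,q_1)$ be a smooth pair over $R$ and let $n\geq 2r+3$. If $X_r(S)\neq\emptyset$ for a finite \'etale $R$-algebra $S$ of {\bf odd} rank, then $X_r(R)\neq\emptyset$.
\end{thm}

\begin{thm}[Theorem B]
\label{ThmB}
Let $(q_0,q_1)$ be a smooth pair over $R$ and let $n\geq 2r+3$. Then $X_r(R)\neq\emptyset$ if and only if the form $t_0q_0+t_1q_1$ vanishes on a rank $r$ subbundle of $V\otimes\OO_{\Pro^1_R}$.
\end{thm}

For a single quadric the conjecture was proved by Panin \cite{Pa} for rings containing $\mathbb Q$, and by Panin--Pimenov \cite{PP} and Scully \cite{Sc} for rings containing a field of characteristic different from $2$. The unramified case is in \cite{PG}, and the general conjecture is the subject of Tursunbaev's preprint \cite{Tu}. Panin's method is to construct a point of odd degree by a moving lemma and then to apply Springer's theorem over a local ring \cite{PR}, \cite{Sc}, \cite{GN}. We follow this plan, and our moving lemma is of the same kind as \cite[Lemma 2.1]{Tu}. The new part is the descent, that is, Theorems A and B. The earlier results concern homogeneous schemes, which are constant in the \'etale topology. The schemes $X_r$ have moduli, and a fibre with a rational point need not be stably rational.

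Over a field, Theorem B is due to Amer \cite{Am} and, for $r=1$, to Brumer \cite{Br}. Theorem A then follows from Springer's theorem \cite{Sp}; the case of surfaces is due to Coray \cite{Co}. Over a ring this argument breaks in two places. First, the known forms of Springer's theorem give an isotropic vector only over a semi-localization of $\Pro^1_R$, and it may vanish at points of the closed fibre. Second, over a field the common zero is found in the span of the coefficients of the isotropic vector, and over $R$ it need not be there. Indeed, let $\ell=a_1x_1+a_2x_2$, where $a_1,a_2$ is a regular sequence in the maximal ideal, and suppose that $q_0,q_1$ restrict to $x_2\ell,-x_1\ell$ on a plane. The vector $(t_0,t_1)$ is isotropic for $t_0q_0+t_1q_1$, but the plane contains no common unimodular zero.

We deal with the first difficulty by running Springer's induction on curves in $\Pro^1\times\Pro^1$. For the second we change the isotropic subbundle along a finite \'etale subscheme of $\Pro^1_R$, until a certain cohomology group of the closed fibre vanishes. The idea of improving a bundle on $\Pro^1_R$ along such a subscheme comes from Fedorov and Panin \cite{FP}, and the modifications are Kneser's neighbours \cite{Kn}. We do not settle the question for arbitrary $Z$, and we do not treat finite residue fields.

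Here is the plan of the paper. Section \ref{SecBundles} introduces quadratic bundles, and Section \ref{SecReflections} shows how to move their isotropic vectors. Section \ref{SecOdd} contains Springer's theorem for such bundles. Neighbours are studied in Section \ref{SecNeighbours}, whose main result is Proposition \ref{Vanishing}. Theorems B and A are proved in Sections \ref{SecB} and \ref{SecA}. Section \ref{SecMoving} contains the moving lemma and Section \ref{SecMain} the proof of Theorem \ref{Main}. Examples are given in Section \ref{SecExamples}. One dimension count is postponed to the Appendix.

\section{Quadratic bundles}
\label{SecBundles}

Set $P=\Pro^1_R$. A subbundle is a subsheaf which is locally a direct summand. A non-empty closed subset of a proper $R$-scheme meets the closed fibre. Therefore we may, and always will, check open conditions over $\kb$.

\begin{defn}
A {\bf quadratic bundle} is a vector bundle $E$ on $P$ with a quadratic form $q\colon E\to\OO(1)$. It is {\bf simple} if the determinant of $b\colon E\to E^\vee(1)$ is non-zero on $P_{\kb}$ and has only simple zeros there. A subbundle is {\bf isotropic} if $q$ vanishes on it.
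\end{defn}

A smooth pair defines the simple bundle $(V\otimes\OO,\ t_0q_0+t_1q_1)$. For an isotropic subbundle $U\subset E$ we write $E\red U=U^\perp/U$. This is the usual hyperbolic reduction, see for instance \cite{Ku}.

\begin{lem}
\label{Reduction}
Let $E$ be a simple quadratic bundle.
\begin{itemize}
\item[(1)] For every $t\in P(\kb)$ the form on the fibre $E_t$ has corank at most $1$. For an isotropic subbundle $W\subset E_{\kb}$ the fibre $W_t$ meets the radical of $E_t$ only in zero.
\item[(2)] If $U\subset E$ is an isotropic subbundle of rank $r$, then $E\red U$ is a simple quadratic bundle of rank $\rk E-2r$ and of degree $\deg E-r$.
\end{itemize}
\end{lem}

\begin{proof}
Diagonalize $q$ over the local ring of $P_{\kb}$ at $t$. Either all coefficients are units, or exactly one of them, say $a_1$, is a uniformizer. In the second case let $x$ be a vector whose reduction is a non-zero element of the radical. Then $a_1x_1^2$ has valuation $1$ and the other terms of $q(x)$ have valuation at least $2$. So $q(x)\neq0$, which gives (1).

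By (1) the map $E\to U^\vee(1)$ is surjective. This gives the rank and the degree. Locally $E$ is the orthogonal sum of $E\red U$ and a hyperbolic space, so the two determinants have the same zeros.
\end{proof}

Let $H$ be a finite free $R$-module. We say that a property holds for a {\it general} element of $H$ if it holds for all elements whose reduction lies in some non-empty Zariski open subset of $H\otimes\kb$. Since $k$ is infinite, finitely many such properties can be satisfied simultaneously. If $F$ is a vector bundle on $P$ and $m\gg0$, then $H^0(P,F(m))$ is free and its formation commutes with base change.

\begin{lem}
\label{General}
Let $F$ be a vector bundle on $P$ and let $B$ be a closed subset of the total space of $F_{\kb}$, stable under scalar multiplication. Suppose that $B_t$ has codimension at least $1$ in $F_t$ for all $t$, and at least $2$ for all but finitely many $t$. Then for $m\gg0$ a general section $u$ of $F(m)$ satisfies $u(t)\notin B_t$ for all $t\in P(\kb)$.

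If $D\subset P$ is a relative effective Cartier divisor, then for $m\gg0$ every section of $F(m)|_D$ extends to a section $u$ with $u(t)\notin B_t$ for all $t\notin D$.
\end{lem}

\begin{proof}
For $m\gg0$ the evaluation maps at all points $t$ are surjective. Hence the pairs $(u,t)$ with $u(t)\in B_t$ have codimension at least $2$ in $H^0(P_{\kb},F(m))\times P_{\kb}$, and their projection to the first factor is not dense. For the second assertion apply the same count to a coset of $H^0(P,F(m)(-D))$ and to the points outside $D$.
\end{proof}

In particular, a bundle of rank at least $2$ has a line subbundle and a line bundle quotient. The argument works equally over a finite \'etale $R$-algebra.

\section{Reflections}
\label{SecReflections}

For an isotropic vector $v$ and an arbitrary vector $u$ set
\begin{equation}
\label{psi}
\psi_v(u)=q(u)v-b(u,v)u .
\end{equation}
When $q(u)$ is invertible this is $q(u)\tau_u(v)$, where $\tau_u(x)=x-b(x,u)u/q(u)$ is the reflection in $u$. In all cases
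$$q(\psi_v(u))=0,\qquad b(\psi_v(u),v)=-b(u,v)^2 .$$

For a quadratic space $\mathsf E$ over $\kb$ let $N(\mathsf E)$ be the variety of isotropic vectors outside the radical. If the form has rank at least $3$, then $N(\mathsf E)$ is smooth, irreducible and not contained in a hyperplane.

\begin{lem}
\label{PsiFibres}
Let $\mathsf E$ be a quadratic space over $\kb$ whose form has rank at least $3$, and let $v\in N(\mathsf E)$. Then $\psi_v$ maps $\{u\mid b(u,v)\neq0\}$ onto $\{w\in N(\mathsf E)\mid b(w,v)\neq0\}$ with fibres of dimension one. The set $\psi_v^{-1}(0)$ is given by $q(u)=b(u,v)=0$ and has codimension $2$.
\end{lem}

\begin{proof}
If $w$ is isotropic and $b(w,v)\neq0$, the solutions of $\psi_v(u)=w$ are the vectors $\lambda w+\mu v$ with $\lambda^2b(w,v)=-1$. The description of $\psi_v^{-1}(0)$ follows from the formulas above, and $q$ does not vanish on $v^\perp$.
\end{proof}

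An isotropic line subbundle of $E$ is given by a nowhere vanishing isotropic section $v$ of some $E(d)$. If $u$ is a section of $E(m)$, then $\psi_v(u)$ is an isotropic section of $E(d+2m+1)$.

\begin{lem}
\label{Cancellation}
Let $E$ be a simple quadratic bundle with an isotropic line subbundle. Let $S$ be a finite \'etale $R$-algebra and $W\subset E_S$ an isotropic subbundle of rank $\rho\geq2$, where $\rk E\geq2\rho+3$. Then $E$ has an isotropic line subbundle $L$ such that $(E\red L)_S$ has an isotropic subbundle of rank $\rho-1$.
\end{lem}

\begin{proof}
Let $v$ define the given line subbundle. The homomorphisms $\sigma\colon S\to\kb$ give finitely many isotropic subbundles $W_\sigma\subset E_{\kb}$. Put
$$B_t=\{u\in E_t\mid \psi_{v(t)}(u)\in W_{\sigma,t}^\perp\ \text{for some }\sigma\}.$$
By Lemma \ref{Reduction} the space $W_{\sigma,t}^\perp$ has codimension $\rho$, and $q$ does not vanish on it. By Lemma \ref{PsiFibres} the part of $B_t$ outside the hyperplane $v(t)^\perp$ has codimension at least $\rho\geq 2$. On that hyperplane $\psi_{v(t)}(u)=q(u)v(t)$. So $B_t\neq E_t$ for all $t$, and $B_t$ has codimension at least $2$ unless $v(t)\in W_{\sigma,t}^\perp$ for some $\sigma$.

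Fix one point $t'$. By Lemmas \ref{General} and \ref{PsiFibres}, for a general section $u$ of $E(m)$ the section $\psi_v(u)$ vanishes nowhere and $u(t')\notin B_{t'}$. Replace $v$ by $\psi_v(u)$. Now $v(t)\in W^\perp_{\sigma,t}$ for only finitely many pairs $(t,\sigma)$, and Lemma \ref{General} applies to the new set $B$. After a second replacement this happens for no pair.

Let $L$ be the resulting line subbundle. The map $W\to L_S^\vee(1)$ is surjective. Its kernel is an isotropic subbundle of $L_S^\perp$ of rank $\rho-1$. No fibre of $L_S$ lies in $W$, because $W\subset W^\perp$. Hence the kernel maps isomorphically onto a subbundle of $(E\red L)_S$.
\end{proof}

\section{Multisections of odd degree}
\label{SecOdd}

\begin{prop}
\label{Springer}
Let $E$ be a simple quadratic bundle of rank at least $5$. Suppose that $E_S$ has an isotropic subbundle of constant positive rank, where $S$ is a finite \'etale $R$-algebra of odd rank. Then $E$ has an isotropic line subbundle.
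\end{prop}

We first describe one step of the induction in a single fibre. Let $\mathsf E$ be a quadratic space over $\kb$ of dimension at least $5$ and corank at most $1$. Let $\Phi$ be a non-zero binary form of degree $\delta\geq3$, with zero scheme $\Spec A\subset\Pro^1_{\kb}$. Fix a trivialization of $\OO(\delta-1)$ on $\Spec A$. Restriction then identifies the binary forms of degree $\delta-1$ with coefficients in $\mathsf E$ with the elements of $\mathsf E\otimes A$.

Let $v\in N(\mathsf E)(A)$. For $u\in\mathsf E\otimes A$ regard $w=\psi_v(u)$ as such a binary form. Then $q(w)=\Phi\Phi'$ for a binary form $\Phi'$ of degree $\delta-2$. Call $u$ {\it bad} if $\Phi'=0$, or if $w(\theta)$ lies in the radical of $\mathsf E$ for some $\theta\in\Pro^1(\kb)$. The following Lemma is proved in the Appendix.

\begin{lem}
\label{Count}
\begin{itemize}
\item[(1)] There is a $u$ which is not bad and for which $\Phi'$ has no multiple roots.
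\item[(2)] If $\mathsf E$ is non-degenerate and $\Phi$ has no multiple roots, then the closed set of bad elements has codimension at least $2$ in $\mathsf E\otimes A$.
\end{itemize}
\end{lem}

Let $\pi\colon\Sigma=\Pro^1_R\times_RP\to P$ be the second projection. We denote the pull-backs of $E$ again by $E$.

\begin{defn}
Let $\delta$ be odd. A {\bf multisection of degree $\delta$} consists of a section $\Phi$ of some $\OO_\Sigma(\delta,e)$, with zero scheme $C$, and a section $v$ of some $E\otimes\OO_C(a,c)$ with $a$ even, such that
\begin{itemize}
\item[(a)] $\Phi$ does not vanish identically on any fibre of $\pi$;
\item[(b)] for some $t\in P(\kb)$ the binary form $\Phi_t$ has no multiple roots;
\item[(c)] $q(v)=0$, and the linear form $b(v,-)$ vanishes at no point of $C$.
\end{itemize}
\end{defn}

By (a) the scheme $C$ is a Cartier divisor, finite and flat of degree $\delta$ over $P$. By (b) the form $\Phi_t$ has multiple roots for only finitely many $t\in P(\kb)$.

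\begin{proof}[Proof of Proposition \ref{Springer}]
Passing to a factor of odd rank we may assume that $\Spec S$ is connected. By the remark after Lemma \ref{General} the bundle $E_S$ has an isotropic line subbundle. It is isomorphic to some $\OO(-c)$, since $S$ is semi-local and connected. As $k$ is infinite, $S$ is generated by one element. So $P_S$ embeds in $\Sigma$ as the zero scheme of a form $\Phi$ of bidegree $(\rk S,0)$. By Lemma \ref{Reduction} we obtain a multisection of degree $\rk S$, with $a=0$.

A multisection of degree $1$ gives an isotropic line subbundle of $E$, because then $C\cong P$. So it suffices to pass from degree $\delta\geq3$ to degree $\delta-2$.

Consider the vector bundle
$$F=\pi_*\Bigl(E\otimes\OO_C\bigl(\tfrac{\delta-1-a}{2},0\bigr)\Bigr)$$
on $P$. A section $u$ of $F(m)$ gives a section $\psi_v(u)$ of $E\otimes\OO_C(\delta-1,c')$, where $c'=c+2m+1$. The bundle $\OO_\Sigma(\delta-1,c')(-C)$ has degree $-1$ on the fibres of $\pi$. Hence the restriction
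$$\pi_*(E\otimes\OO_\Sigma(\delta-1,c'))\to\pi_*(E\otimes\OO_C(\delta-1,c'))$$
is an isomorphism, compatible with base change. Thus $\psi_v(u)$ extends uniquely to a section $w$ on $\Sigma$. Since $q(w)$ vanishes on $C$, we have $q(w)=\Phi\Phi'$, where $\Phi'$ has degree $\delta-2$ on the fibres of $\pi$.

Over each $t\in P(\kb)$ this is the construction which precedes Lemma \ref{Count}. The bad elements of the fibres $F_t$ form a closed subset of the total space, stable under scalars. By Lemma \ref{Count} it satisfies the hypotheses of Lemma \ref{General}. So for $m\gg0$ and a general $u$ no value $u(t)$ is bad. By Lemma \ref{Count}(1) we may also require that $\Phi'_t$ has no multiple roots for one chosen $t$. Then $\Phi'$ and the restriction of $w$ to $\{\Phi'=0\}$ form a multisection of degree $\delta-2$, with the even number $\delta-1$ in place of $a$.
\end{proof}

\section{Neighbours}
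\label{SecNeighbours}

Let $F$ be a quadratic bundle on $P_{\kb}$ which is non-degenerate at a point $y$. Let $g$ be a uniformizer at $y$ and $e\in N(F_y)$. Lift $e$ to a germ $\tilde e$ with $q(\tilde e)\in(g^2)$. The {\it neighbour} $F^e$ is the sheaf of rational sections of $F$ which agrees with $F$ outside $y$ and has the stalk
$$\{z\in F\otimes\OO_y\mid b(z,\tilde e)\in(g)\}+\OO_y\cdot\tilde e/g .$$
Two lifts of $e$ differ by $gz$ with $b(z,\tilde e)\in(g)$, so $F^e$ depends only on $e$. If $b(\tilde e,f)=1$ and $F\otimes\OO_y=\langle\tilde e,f\rangle\perp F_0$, then the new stalk is $\langle\tilde e/g,gf\rangle\perp F_0$. Hence $F^e$ is a quadratic bundle, it is non-degenerate at $y$, and $\deg F^e=\deg F$.

For distinct points $y_1,\dots,y_l$ and $e=(e_1,\dots,e_l)$ we define $F^e$ by making the change at every $y_j$. The same local formulas make sense with parameters. So the $F^e$ are the fibres of a vector bundle on $P_{\kb}\times\prod_jN(F_{y_j})$. Put
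$$h(F)=\dim H^0(P_{\kb},F(-1)).$$

\begin{lem}
\label{Decrease}
Suppose that $\rk F\geq3$, $\deg F<0$, $h(F)>0$ and $l\geq1$. Then $h(F^e)<h(F)$ for all $e$ in a non-empty open subset of $\prod_jN(F_{y_j})$.
\end{lem}

\begin{proof}
By semicontinuity it is enough to find one such $e$. We choose its components one after another. It then suffices to prove, for a single point $y$ and without assuming $h(F)>0$, that
$$h(F^e)\leq\max(h(F)-1,0)\quad\text{for some } e\in N(F_y).$$
Write $F\cong\bigoplus\OO(a_i)$. Let $W_0$ and $W_1$ be the subspaces of $F_y$ spanned by the summands with $a_i\geq0$ and $a_i\geq1$ respectively. Then $W_0\neq F_y$, because $\deg F<0$. Also $W_1\neq0$ if $h(F)>0$. Choose $e\in N(F_y)$ outside $W_0$ and, when $h(F)>0$, outside $W_1^\perp$.

A section $z$ of $F^e(-y)$ is a section of $F$ with $z(y)\in\kb e\cap W_0=0$. So $z$ is a section of $F(-y)$, and $z/g$ lies in the stalks of both $F$ and $F^e$. The latter means that $(z/g)(y)$ is orthogonal to $e$. As $z$ runs through $H^0(F(-y))$, the vector $(z/g)(y)$ runs through $W_1$. Thus this is a non-trivial linear condition if $h(F)>0$.
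\end{proof}

\begin{prop}
\label{Vanishing}
Let $E$ be a simple quadratic bundle on $P$ with $\rk E\geq5$ and $\deg E\leq0$. If $E$ has an isotropic line subbundle, then it has an isotropic line subbundle $L$ with
$$H^0(P_k,(E\red L)(-1))=0 .$$
\end{prop}

\begin{proof}
Let $L$ be given by $v$ and put $F=E\red L$. Then $\rk F\geq3$ and $\deg F<0$. Assuming $h(F_{\kb})>0$, we construct an isotropic line subbundle $L'$ for which this number is smaller.

{\it The subscheme $Y$.} Let $s$ be a general section of $F(m)$, $m\gg0$, and let $Y$ be the zero scheme of $g=q(s)\in H^0(P,\OO(2m+1))$. We may require that $g$ does not vanish at infinity or at the degenerate points of $F_{\kb}$. At any other point the first order jets of $s$ for which $g$ has a multiple zero form a set of codimension at least $2$. Indeed, either $s(t)=0$, or $s(t)$ is a non-zero isotropic vector and the derivative of $s$ satisfies a non-trivial affine equation. The sections of $F(m)$ generate these jets, so $g$ has only simple zeros over $\kb$. Thus $Y\subset\Aff^1_R$ is non-empty, finite and \'etale over $R$. The forms on $F$ and $E$ are non-degenerate along $Y$, and $s|_Y$ is a nowhere vanishing isotropic section. We trivialize $\OO(1)$ over $\Aff^1_R$.

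Let $y_1,\dots,y_l$ be the points of $Y_{\kb}$. By Lemma \ref{PsiFibres} the map
$$\psi_s\colon H^0(Y,F)\otimes\kb=\prod_jF_{y_j}\to\prod_j\overline{N(F_{y_j})}$$
is dominant. Applying $\psi_s$ to a general element of $H^0(Y,F)$ and using Lemma \ref{Decrease}, we find a nowhere vanishing isotropic section $e\in H^0(Y,F)$ with
\begin{equation}
\label{Smaller}
h(F_{\kb}^{\,e})<h(F_{\kb}).
\end{equation}

{\it The subbundle $L'$.} Lift $e$ to a section $u_0$ of $L^\perp|_Y$. The linear forms $b(u_0,-)$ and $b(v,-)$ are independent at every point of $Y$. Hence $u_0$ lifts to a section of $E$ modulo $g^2$ on which both $q$ and $b(-,v)$ take the value $g$. By Lemmas \ref{General} and \ref{PsiFibres} this lift extends to a section $u$ of some $E(m')$ such that $q(u)$ and $b(u,v)$ have no common zero outside $Y$. Write
$$q(u)=g\alpha,\qquad b(u,v)=g\beta,\qquad v'=\psi_v(u)/g=\alpha v-\beta u .$$
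The section $v'$ is isotropic. It does not vanish outside $Y$ by Lemma \ref{PsiFibres}. It does not vanish on $Y$, since there $\alpha=\beta=1$ and $u,v$ are independent. Let $L'$ be the line subbundle which it defines. In view of (\ref{Smaller}) the proof is completed by the next Claim.
\end{proof}

\begin{clm}
$(E\red L')_{\kb}\cong F_{\kb}^{\,e}$.
\end{clm}

\begin{proof}
We work on $P_{\kb}$ and put $F'=E\red L'$. At the generic point $\tau_u(v)=v'/\alpha$, so $\tau_u$ induces an isometry between the generic fibres of $F$ and $F'$. We check that it identifies the stalks of $F^e$ and $F'$ at every closed point $t$.

Let $t\notin Y$. If $\alpha(t)\neq0$, then $\tau_u$ is an automorphism of the stalk of $E$ which takes $L$ to $L'$. If $\alpha(t)=0$, then $b(u,v)$ is a unit at $t$. So $u,v$ span a non-degenerate plane, which contains $v'$. Its orthogonal complement maps isomorphically onto both $F$ and $F'$, and $\tau_u$ is the identity on it.

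Let $t\in Y$. Choose germs $x,f$ of $E$ with
$$b(x,v)=b(f,u)=1,\qquad b(x,u)=b(f,v)=0,$$
and put $\tilde e=u-g\beta x-g\alpha f$. Then
$$b(\tilde e,v)=0,\qquad q(\tilde e)\in(g^2),\qquad b(\tilde e,u)=q(u).$$
By the first two relations the image of $\tilde e$ in $F$ may be used to define $F^e$. By the third, $\tau_u(\tilde e/g)=(\tilde e-u)/g$ lies in the stalk of $E$. If $z\in L^\perp$ and $b(z,\tilde e)\in(g)$, then $b(z,u)\in(g)$, and so $\tau_u(z)$ lies in the stalk of $E$ as well. Therefore $\tau_u$ maps the stalk of $F^e$ into that of $F'$. Both stalks are non-degenerate of the same rank, so the map is onto.
\end{proof}

\section{Proof of Theorem B}
\label{SecB}

In this Section $E=V\otimes\OO$ and $q=t_0q_0+t_1q_1$.

\begin{lem}
\label{Linear}
Let $U\subset E$ be an isotropic subbundle of rank $r$ such that $H^0(P_k,(E\red U)(-1))=0$. Then $X_r(R)\neq\emptyset$.
\end{lem}

\begin{proof}
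The bundle $U^\vee$ is globally generated. Hence $H=H^0(P,U^\vee)$ is free and commutes with base change. The kernel of $H\otimes\OO\to U^\vee$ has no cohomology on $P_k$. So it is isomorphic to $G\otimes\OO(-1)$, where $G$ is free of rank $\rk H-r$. Putting $\Lambda=H^\vee$ we get an exact sequence
$$0\to U\to\Lambda\otimes\OO\xrightarrow{\ \gamma\ }G^\vee\otimes\OO(1)\to0 .$$
The inclusion $U\subset E$ is the restriction of the $R$-linear map $\varphi\colon\Lambda\to V$ dual to $V^\vee\to H$.

The form $q\circ\varphi$ is a section of $\Sym^2H\otimes\OO(1)$ which vanishes on $U$. In the exact sequence
$$0\to{\textstyle\bigwedge^2}G\otimes\OO(-1)\to G\otimes H\otimes\OO\to\Sym^2H\otimes\OO(1)\to(\Sym^2U^\vee)(1)\to0$$
the first term has no $H^1$. Hence $q\circ\varphi$ comes from $G\otimes H$. In other words, there is an $R$-linear map $\mu\colon\Lambda\to G$ with
\begin{equation}
\label{Factor}
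q(\varphi\lambda)=\langle\gamma\lambda,\mu\lambda\rangle,\qquad
b(\varphi\lambda,\varphi\lambda')=\langle\gamma\lambda,\mu\lambda'\rangle+\langle\gamma\lambda',\mu\lambda\rangle .
\end{equation}

We claim that $\mu$ is surjective. It suffices to check this over $k$. Let $c\in G^\vee_k$ annihilate the image of $\mu$. Regard $c$ as a section of $((\Lambda\otimes\OO)/U)(-1)$ on $P_k$, and let $c'$ be its image in $(E/U)(-1)$. By (\ref{Factor}) the section $c'$ is orthogonal to $U$. So it is a section of $(E\red U)(-1)$, and $c'=0$. The sections $c$ and $c'$ have the same image under the boundary maps to $H^1(P_k,U(-1))$, and these maps are injective. Thus $c=0$, as claimed.

It follows that $\Lambda_0=\ker\mu$ is a direct summand of rank $r$. By (\ref{Factor}) both $q_0$ and $q_1$ vanish on $\varphi(\Lambda_0)$. It remains to see that $\varphi$ is injective on $\Lambda_0\otimes k$. Let $\lambda\in\Lambda_0\otimes k$ and $\varphi\lambda=0$. Then (\ref{Factor}) gives $\langle\gamma\lambda,\mu\lambda'\rangle=0$ for all $\lambda'$, so $\gamma\lambda=0$. This means that $\lambda$ is a section of $U_k$. Since $\varphi$ is injective on $U_k$, we get $\lambda=0$.
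\end{proof}

\begin{proof}[Proof of Theorem B]
A point of $X_r(R)$ gives a constant isotropic subbundle. Conversely, let $U\subset E$ be an isotropic subbundle of rank $r$. Choose a subbundle $U'\subset U$ of rank $r-1$. By Lemma \ref{Reduction} the bundle $E'=E\red U'$ is simple, of rank $n-2r+2\geq5$ and of degree $1-r\leq0$. It has the isotropic line subbundle $U/U'$. Let $L\subset E'$ be given by Proposition \ref{Vanishing}. Its preimage $U''\subset U'^\perp$ is an isotropic subbundle of $E$ of rank $r$, and $E\red U''=E'\red L$. Now apply Lemma \ref{Linear} to $U''$.
\end{proof}

\section{Proof of Theorem A}
\label{SecA}

\begin{proof}
Let $E$ be as in Section \ref{SecB}. For $i=0,\dots,r$ we construct an isotropic subbundle $U_i\subset E$ of rank $i$ such that $(E\red U_i)_S$ has an isotropic subbundle of rank $r-i$. For $i=0$ take $U_0=0$ and use the given point of $X_r(S)$.

Let $i<r$. The bundle $E\red U_i$ is simple of rank $n-2i\geq2(r-i)+3\geq5$. By Proposition \ref{Springer} it has an isotropic line subbundle $L$. If $r-i\geq2$, we choose $L$ as in Lemma \ref{Cancellation}. Let $U_{i+1}$ be the preimage of $L$ in $U_i^\perp$. Then $E\red U_{i+1}=(E\red U_i)\red L$, so $U_{i+1}$ has the required property.

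Theorem B applied to $U_r$ gives a point of $X_r(R)$.
\end{proof}

\section{A moving lemma}
\label{SecMoving}

In this Section $R$ is a domain with fraction field $K$, and $Z$ is a smooth projective $R$-scheme of pure relative dimension. Call a $Z$-scheme $M$ {\it admissible} if $M_K$ is finite over $K$ and, for some $N\geq1$, there is a regular closed immersion of $Z$-schemes $M\subset\mathcal P=Z\times_R\Pro^N_R$ whose codimension is the relative dimension of $\mathcal P$ over $R$. Put $\deg M=\dim_K\Gamma(M_K,\OO)$. The following argument by residual intersection should be compared with \cite[Lemma 2.1]{Tu}.

\begin{lem}
\label{Moving}
If there is an admissible $Z$-scheme of odd degree, then $Z(S)\neq\emptyset$ for a finite \'etale $R$-algebra $S$ of odd rank.
\end{lem}

\begin{proof}
Let $M\subset\mathcal P$ be admissible of odd degree, with ideal $I$ and codimension $c$. Choose an even number $e$ such that $I(e-1)$ is globally generated. Let $\mathcal B$ be the blow-up of $\mathcal P$ along $M$ and $\mathcal E$ its exceptional divisor, a $\Pro^{c-1}$-bundle over $M$. The module $H=H^0(\mathcal P,I(e))$ generates $\OO(e)(-\mathcal E)$ and embeds $\mathcal B$ in a projective space $\Pro^{N'}_R$. The immersion $\mathcal B\subset\mathcal P\times_R\Pro^{N'}_R$ is regular of codimension $N'$, see \cite[B.8.2]{Fu}.

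For $f_1,\dots,f_c\in H$ let $M'\subset\mathcal B$ be their zero scheme. Suppose that $M'_K$ is finite and disjoint from $\mathcal E$. Then the $f_i$ generate $I(e)$ along $M_K$, and their zero scheme in $\mathcal P_K$ is $M_K\sqcup M'_K$. By B\'ezout's theorem its degree is divisible by $e$. So in this case $\deg M'$ is odd.

Assume first that $\dim M_k>0$. Choose the $f_i$ successively. If $\mathcal B_i$ is the zero scheme of $f_1,\dots,f_i$, we require that $f_{i+1}$ does not vanish at the associated points of $\mathcal B_i$, at the generic points of $(\mathcal B_i)_k$ and at the generic points of $(\mathcal B_i\cap\mathcal E)_K$. This is possible because $H$ is not a finite union of proper submodules. Then $M'_K$ is finite and disjoint from $\mathcal E$. The $f_i$ form a regular sequence, so the Segre embedding shows that $M'$ is admissible. Moreover
$$\dim M'_k\leq\dim\mathcal B_k-c\leq\dim M_k-1 .$$
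Repeating the step we reduce to the case $\dim M_k=0$.

In that case $\dim\mathcal E_k=c-1$, while $\mathcal B-\mathcal E$ is smooth of relative dimension $c$. By Bertini's theorem, for general $f_1,\dots,f_c$ the scheme $M'_k$ is disjoint from $\mathcal E$ and is a transversal intersection. Then $M'$ is disjoint from $\mathcal E$, and it is finite and \'etale over $R$. Its degree is odd and it maps to $Z$.
\end{proof}

\section{Proof of Theorem \ref{Main}}
\label{SecMain}

The next Lemma is well known \cite{Re}. We include the short proof.

\begin{lem}
\label{Smooth}
For a smooth pair the scheme $X_r$ is empty or smooth over $R$ of pure relative dimension $r(n-2r-1)$.
\end{lem}

\begin{proof}
The scheme $X_r$ is locally defined in the Grassmannian by $r(r+1)$ equations. We show that their differentials are independent at every $W\in X_r(\kb)$. After changing the basis of the pencil we may assume that $b_0$ is non-degenerate over $\kb$. Then $b_1(x,y)=b_0(Tx,y)$, where $T$ is self-adjoint with distinct eigenvalues. No eigenvector of $T$ is isotropic for $q_0$.

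A linear relation between the differentials is a pair of symmetric tensors $\sigma_0,\sigma_1\in W\otimes W$ which, regarded as self-adjoint operators on $V\otimes\kb$, satisfy $\sigma_0+T\sigma_1=0$. Then $T\sigma_1$ is self-adjoint, so $\sigma_1$ commutes with $T$. Its image is spanned by eigenvectors of $T$ and lies in $W$. Hence $\sigma_1=\sigma_0=0$.
\end{proof}

We use two results from the literature.

\begin{thm}[Popescu \cite{Po}]
\label{Popescu}
Every regular local ring is a filtered direct limit of regular local rings essentially of finite type over $\mathbb Z$.
\end{thm}

\begin{thm}[Gabber, {\cite[Thms. 2.1 and 2.4]{IT}}]
\label{Gabber}
Let $\Gamma$ be an integral separated scheme of finite type over $\mathbb Z[1/2]$. Then there are a regular integral scheme $M$ and a projective surjective morphism $M\to\Gamma$ which is generically finite of odd degree.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
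By Lemma \ref{Smooth} we have $n\geq2r+1$. The first two values of $n$ are classical. If $n=2r+1$, then $X_r$ is finite \'etale and the $K$-point extends because $R$ is normal. If $n=2r+2$, the geometric fibres of $X_r$ are abelian varieties \cite{Re}, \cite{Wa}. Over a regular integral base, a rational section of a proper morphism with no rational curves in its geometric fibres is a section \cite[Prop. 6.2]{GLL}. So the $K$-point extends in this case too. From now on $n\geq2r+3$.

Suppose first that $R$ is essentially of finite type over $\mathbb Z$. Let $\Gamma\subset X_r$ be the closure of a $K$-point. Applying Theorem \ref{Gabber} to a model of $\Gamma$ of finite type over $\mathbb Z[1/2]$ and localizing, we get a regular integral scheme $M$, projective over $X_r$, such that $M_K$ is finite of odd degree over $K$. Any closed immersion $M\subset X_r\times_R\Pro^N_R$ is regular, since both schemes are regular. Its codimension can be computed on the generic fibre. So $M$ is admissible. By Lemma \ref{Moving} the scheme $X_r$ has a point over a finite \'etale algebra of odd rank. By Theorem A it has an $R$-point.

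Now let $R$ be arbitrary. The $K$-point is defined over $R[1/f]$ for some $f\neq0$. By Theorem \ref{Popescu} there is a homomorphism $R_0\to R$, with $R_0$ regular local and essentially of finite type over $\mathbb Z$, such that the pair, the element $f$ and this point all come from $R_0$. Localizing $R_0$ we make the homomorphism local. Then $2\in R_0^\times$ and the pair is smooth over $R_0$. The lift of $f$ is non-zero, so $X_r$ has a point over the fraction field of $R_0$.

The residue field of $R_0$ may be finite. Let $R_1$ be the localization of the polynomial ring $R_0[z]$ at the ideal generated by the maximal ideal of $R_0$. Its residue field is infinite, so the case already treated gives $X_r(R_1)\neq\emptyset$. Hence $X_r$ has a point over $R[z][1/p]$ for a polynomial $p$ with non-zero reduction in $k[z]$. Since $k$ is infinite, $p(a)$ is a unit for some $a\in R$. Substituting $z=a$ we obtain a point of $X_r(R)$.
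\end{proof}

\section{Examples}
\label{SecExamples}

In (1)--(3) the ring $R$ is as in Theorem \ref{Main}.

\begin{itemize}
\item[(1)] Take $n=5$ and $r=1$. A smooth del Pezzo surface of degree $4$ in $\Pro^4_R$ which has a $K$-point has an $R$-point.

\item[(2)] Let $A=R[\theta]$ be a finite \'etale algebra of rank at least $3$ and let $a\in A^\times$. The forms $\operatorname{Tr}(ax^2)$ and $\operatorname{Tr}(a\theta x^2)$ are a smooth pair, because the determinant of the pencil is a unit multiple of the norm of $t_0+t_1\theta$. So the system
$$\operatorname{Tr}(ax^2)=\operatorname{Tr}(a\theta x^2)=0$$
has a solution which is unimodular in the $R$-module $A$ as soon as it has a non-zero solution in $A\otimes K$.

\item[(3)] Take $n=2g+2$ and $r=g-1$, where $g\geq2$. By \cite{DR} the geometric fibres of $X_r$ are the moduli spaces of stable rank two bundles with fixed determinant of odd degree on the hyperelliptic curves $y^2=\det(t_0b_0+t_1b_1)$. Theorem \ref{Main} applies to these twisted forms of the moduli spaces.

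\item[(4)] Let $Y$ be a smooth irreducible variety over an infinite field of characteristic different from $2$. Let $X\subset\Pro^{n-1}\times Y$ be a smooth family of complete intersections of two quadrics. If $X\to Y$ has a rational section, then it has a section in a Zariski neighbourhood of every point of $Y$.

\item[(5)] The fibres in Theorem \ref{Main} need not be stably rational, even when they have points. The real surface
$$x_1^2+x_2^2+x_3^2+x_4^2=x_5^2,\qquad x_1^2+2x_2^2+3x_3^2=x_4^2$$
is smooth. On its real locus the function $x_4/x_5$ is defined, does not vanish and takes both signs. So the real locus is disconnected, and the surface is not stably rational over $\mathbb R$.
\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Count}]
Put $\nu=\dim\mathsf E\geq5$ and $N=N(\mathsf E)$. Let $\mathcal N=N(A)$, regarded as a variety of binary forms of degree $\delta-1$ with coefficients in $\mathsf E$. It is a product of jet spaces of the smooth irreducible variety $N$, so it is irreducible. Call $w\in\mathcal N$ {\it good} if $q(w)\neq0$ and no value of $w$ lies in the radical. Good forms are an open subset of $\mathcal N$, stable under the orthogonal group of $\mathsf E$.

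(1) In suitable coordinates $q=x_1x_2+x_3x_4+q'(x_5,\dots,x_\nu)$. Let $\Phi'$ be any binary form of degree $\delta-2$ without multiple roots, in the variables $\theta_0,\theta_1$. Every monomial of degree $2\delta-2$ is divisible by $\theta_0^{\delta-1}$ or by $\theta_1^{\delta-1}$. So $\Phi\Phi'=\theta_0^{\delta-1}p_0+\theta_1^{\delta-1}p_1$ with $p_0,p_1$ of degree $\delta-1$. The form
$$w=(\theta_0^{\delta-1},\,p_0,\,\theta_1^{\delta-1},\,p_1,\,0,\dots,0)$$
is good and $q(w)=\Phi\Phi'$. Thus the good forms for which $q(w)/\Phi$ has no multiple roots are a non-empty open subset of $\mathcal N$. It meets the non-empty open subset where $b(w,v)\in A^\times$. For $w$ in the intersection choose $\lambda\in A$ with $\lambda^2b(w,v)=-1$. Then $\psi_v(\lambda w)=w$, and $u=\lambda w$ is as required.

(2) Now $\mathcal N\cong N^\delta$. We first show that the forms which are not good have codimension at least $2$ in $\mathcal N$. Choose an affine coordinate $\theta$ such that the roots $\xi_1,\dots,\xi_\delta$ of $\Phi$ are finite, and write
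$$w=\Phi(\theta)\sum_{i=1}^\delta\frac{w_i}{\theta-\xi_i},\qquad w_i\in N .$$
If $w$ vanishes at a point $\xi\in\Pro^1$, then $\xi$ is not a root of $\Phi$, and $w_\delta$ is determined by $\xi$ and the other $w_i$. Such forms have codimension at least $(\nu-1)-1\geq2$.

If $q(w)=0$, then taking the residues of $q(w)/\Phi^2$ at $\xi_1$ and $\xi_2$ we get
$$\sum_{j\neq1}\frac{b(w_1,w_j)}{\xi_1-\xi_j}=0,\qquad\sum_{j\neq2}\frac{b(w_2,w_j)}{\xi_2-\xi_j}=0 .$$
The locus where $w_1,w_2$ are proportional has codimension $\nu-2\geq2$. Outside it, fix all the $w_j$ except $w_3$. The two equations confine $w_3$ to an affine subspace of dimension $\nu-2$. The form $q$ does not vanish on this subspace, since $\nu-2>\nu/2$. So $w_3$ lies in a subset of $N$ of dimension at most $\nu-3$, that is, of codimension at least $2$. This proves the assertion about $\mathcal N$.

Write $u=(u_i)$ and $v=(v_i)$ in $\mathsf E\otimes A=\mathsf E^\delta$, and let $H_i$ be the hyperplane $b(u_i,v_i)=0$. By Lemma \ref{PsiFibres} the map $\psi_v$ takes the complement of $\bigcup H_i$ to $\mathcal N$ with fibres of dimension $\delta=\dim\mathsf E^\delta-\dim\mathcal N$. So the bad elements of this complement have codimension at least $2$.

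It remains to find in each $H_i$ an element which is not bad. Take $u_i\in v_i^\perp$ with $q(u_i)=1$, so that $\psi_{v_i}(u_i)=v_i$. By Witt's theorem the orthogonal group is transitive on $N$. Hence the good forms with value $v_i$ at $\xi_i$ are a non-empty open subset of $N^{\delta-1}$. By Lemma \ref{PsiFibres} this subset meets the image of $\prod_{j\neq i}\psi_{v_j}$, which provides the remaining $u_j$.
\end{proof}

\begin{thebibliography}{MMM}

\bibitem[Am]{Am}
\emph{Amer, M.} Quadratische Formen \"uber Funktionenk\"orpern, Dissertation, Mainz, 1976.

\bibitem[Br]{Br}
\emph{Brumer, A.} Remarques sur les couples de formes quadratiques, C. R. Acad. Sci. Paris S\'er. A 286 (1978), 679--681.

\bibitem[C-T]{CT}
\emph{Colliot-Th\'el\`ene, J.-L.} Formes quadratiques sur les anneaux semi-locaux r\'eguliers, Bull. Soc. Math. France, M\'em. 59 (1979), 13--31.

\bibitem[Co]{Co}
\emph{Coray, D.} Points alg\'ebriques sur les surfaces de del Pezzo, C. R. Acad. Sci. Paris S\'er. A 284 (1977), 1531--1534.

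\bibitem[DR]{DR}
\emph{Desale, U. V.; Ramanan, S.} Classification of vector bundles of rank 2 on hyperelliptic curves, Invent. Math. 38 (1976), 161--185.

\bibitem[FP]{FP}
\emph{Fedorov, R.; Panin, I.} A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields, Publ. Math. IH\'ES 122 (2015), 169--193.

\bibitem[Fu]{Fu}
\emph{Fulton, W.} Intersection theory, second edition, Springer, 1998.

\bibitem[GLL]{GLL}
\emph{Gabber, O.; Liu, Q.; Lorenzini, D.} Hypersurfaces in projective schemes and a moving lemma, Duke Math. J. 164 (2015), 1187--1270.

\bibitem[GN]{GN}
\emph{Gille, P.; Neher, E.} Springer's odd degree extension theorem for quadratic forms over semilocal rings, Indag. Math. 32 (2021), 1290--1310.

\bibitem[IT]{IT}
\emph{Illusie, L.; Temkin, M.} Gabber's modification theorem (log smooth case), Expos\'e X in Ast\'erisque 363--364 (2014).

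\bibitem[Kn]{Kn}
\emph{Kneser, M.} Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957), 241--250.

\bibitem[Ku]{Ku}
\emph{Kuznetsov, A.} Quadric bundles and hyperbolic equivalence, Geom. Topol. 28 (2024).

\bibitem[Pa]{Pa}
\emph{Panin, I.} Rationally isotropic quadratic spaces are locally isotropic, Invent. Math. 176 (2009), 397--403.

\bibitem[PG]{PG}
\emph{Panin, I.; Gaidai-Turlov, I.} Unramified case of Colliot-Th\'el\`ene conjecture on quadratic forms, arXiv:2611.10978 (2026).

\bibitem[PP]{PP}
\emph{Panin, I.; Pimenov, K.} Rationally isotropic quadratic spaces are locally isotropic: II, Doc. Math., Extra Volume Suslin (2010), 515--523.

\bibitem[PR]{PR}
\emph{Panin, I.; Rehmann, U.} A variant of a theorem by Springer, Algebra i Analiz 19 (2007), 117--125.

\bibitem[Po]{Po}
\emph{Popescu, D.} On a question of Swan, with an appendix by K. \v{C}esnavi\v{c}ius, Algebr. Geom. 6 (2019), 716--729.

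\bibitem[Re]{Re}
\emph{Reid, M.} The complete intersection of two or more quadrics, Thesis, Cambridge, 1972.

\bibitem[Sc]{Sc}
\emph{Scully, S.} The Artin--Springer theorem for quadratic forms over semi-local rings with finite residue fields, Proc. Amer. Math. Soc. 146 (2018), 1--13.

\bibitem[Sp]{Sp}
\emph{Springer, T. A.} Sur les formes quadratiques d'indice z\'ero, C. R. Acad. Sci. Paris 234 (1952), 1517--1519.

\bibitem[Tu]{Tu}
\emph{Tursunbaev, A.} The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms, arXiv:2612.04284 (2026).

\bibitem[Wa]{Wa}
\emph{Wang, X.} Maximal linear spaces contained in the base loci of pencils of quadrics, Algebr. Geom. 5 (2018), 359--397.

\end{thebibliography}
\end{document}
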